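\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{rmk}{Remark}[section]
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\pr}{P}
\DeclareMathOperator*{\argmax}{arg\,max}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\mcl}[1]{\mathcal{#1}}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{On the exact minimax rate of lead-lag estimation\\ for point processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper determines how accurately the lead-lag time between two stationary point processes can be estimated from observations on $[0,T]$. Shiotani, Hayashi and Koike defined this time as the location of the sharpest peak of the cross-pair correlation function. Assuming moments of all orders and superpolynomial mixing, they obtained the rate $T^{-\gamma}$ for every $\gamma<1/\beta_\alpha$ and the lower bound $T^{-1/\beta_\alpha}$, where $\beta_\alpha$ depends on the shape of the peak. We close this gap by finding the minimax rate up to a constant factor, as an explicit function of the moment and mixing bounds. In general it is slower than $T^{-1/\beta_\alpha}$: under exponential moments and exponential mixing it is $((\log T)^3/T)^{1/\beta_\alpha}$. Apart from one critical case, the result extends to processes with one moment of order $p>2$ and polynomial mixing of order $q>1$, for which the exponent itself changes. The rate is attained by a coarse-to-fine kernel estimator that uses neither the shape of the peak nor the moment and mixing bounds. For Hawkes and Neyman--Scott models, the same estimator attains $T^{-1/\beta_\alpha}$ without loss.
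\end{abstract}

\section{Introduction}

The delay with which one financial market responds to another is often shorter than a millisecond, so it has to be measured from irregularly spaced tick data. One approach maximizes a cross-covariance of returns \cite{HRY}. Another, due to Dobrev and Schaumburg \cite{DS}, ignores prices and counts near-coincidences of timestamps. Shiotani, Hayashi and Koike \cite{SHK} gave the second approach a statistical basis. They regard the timestamps as a stationary bivariate point process and estimate the location $\theta^*$ of the sharpest peak of its \emph{cross-pair correlation function} (CPCF).

Suppose that the CPCF varies like $|u-\theta^*|^{\alpha-1}$ near $\theta^*$, and put $\beta_\alpha=\alpha\vee(2\alpha-1)$. The main theorems of \cite{SHK} give a kernel estimator with error $O_p(T^{-\gamma})$ for every $\gamma<1/\beta_\alpha$, and a minimax lower bound of order $T^{-1/\beta_\alpha}$. We know of no later improvement of either bound. This leaves the optimal rate undetermined. The upper bound also requires moments of all orders and mixing faster than any polynomial, which excludes heavy-tailed bursts of activity.

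The corresponding problem for independent data is mode estimation. For bounded densities, Arias-Castro, Qiao and Zheng \cite{AQZ} attain the exact minimax rate adaptively by refining a histogram recursively; see \cite{Klemela} for smooth densities. For densities with a pole, the rate in \cite{BGL} is arbitrarily close to $n^{-1/\alpha}$. These results do not settle the present problem, because one burst of events produces many nearly equal lags. We show that this effect changes the rate.

Our contributions are as follows.
\begin{enumerate}
\item Under the assumptions of \cite{SHK}, we prove upper and lower bounds that agree up to a constant factor (Theorems \ref{thm:upper} and \ref{thm:lower}). The minimax rate can exceed $T^{-1/\beta_\alpha}$ by any prescribed subpolynomial factor.
\item The same theorems apply with one moment of order $p>2$ and pairwise mixing of order $m^{-q}$, $q>1$. Unless $\alpha>1$ and $\tau=2$, the minimax rate is then $T^{-1/\beta}$, where
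\[
\beta=\alpha\tau+(\alpha-1)_+(2-\tau)_+,\qquad \tau=\frac{p}{p-2}\cdot\frac{q+1}{q}.
\]
\item Under a variance condition, and with no mixing assumption, our estimator has error $O_p(T^{-1/\beta_\alpha})$. The condition holds for all six Hawkes and Neyman--Scott models simulated in \cite{SHK} (Proposition \ref{prop:cluster}).
\end{enumerate}

Section \ref{sec:shk} reviews the setting and results of \cite{SHK}. Section \ref{sec:frame} states our assumptions and defines the rate. Section \ref{sec:est} presents the estimator and the main theorems, Section \ref{sec:models} treats cluster models, and Section \ref{sec:conc} lists what remains open. All proofs are in the appendix.

\paragraph{Notation}
We write $|W|$ for the length of an interval or the cardinality of a finite set, and $\|X\|_p$ for the $L^p$ norm of a random variable. We put $x_+=x\vee0$, $I_j=(j,j+1]$ and $\tilde\alpha=\alpha\wedge1$. The open $s$-neighborhood of $E\subset\R$ is $E\oplus s$. The horizon $T$ is a large integer, and $\max\emptyset=0$.

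\section{The Shiotani--Hayashi--Koike method}\label{sec:shk}

Let $N=(N_1,N_2)$ be a simple stationary bivariate point process on $\R$ with intensities $\lambda_1,\lambda_2\in(0,\infty)$, observed on $[0,T]$. We assume that it has a CPCF $g$, that is, Campbell's formula
\begin{equation}\label{campbell}
\E\int_{E\times\R}\varphi(y-x)N_1(dx)N_2(dy)=\mathrm{Leb}(E)\,\lambda_1\lambda_2\int_\R\varphi(u)g(u)du
\end{equation}
holds for Borel sets $E$ and Borel functions $\varphi\ge0$. Fix a known $r>0$ and put $r_1=r+1$. For two $\sigma$-algebras, let $\alpha(\mcl G,\mcl H)=\sup\{|\Cov(1_G,1_H)|:G\in\mcl G,H\in\mcl H\}$. The mixing coefficient $\alpha^N_{c_1,c_2}(m;r_1)$ is the supremum of $\alpha(\sigma(N\cap E_1),\sigma(N\cap E_2))$ over sets $E_i=\bigcup_{j\in J_i}I_j\oplus r_1$, where $J_i\subset\mathbb Z$, $|J_i|\le c_i$ and $\mathrm{dist}(J_1,J_2)\ge m$. Here $N\cap E$ is the restriction of $N$ to $E$.

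The assumptions of \cite{SHK} can be written as follows.
\begin{itemize}
\item[{[A1]}] For all $p>2$, $q>1$ and $c\in\mathbb N$, there are finite constants $B_p,B_{c,q}$ such that $\|N_i(I_0)\|_p\le\lambda_iB_p$ for $i=1,2$ and $\alpha^N_{c,c}(m;r_1)\le B_{c,q}m^{-q}$ for $m\in\mathbb N$.
\item[{[A2]}] There are $\theta^*\in(-r,r)$, $\sigma\in\{-1,1\}$, $b>1$ and $\delta>0$ such that one of the following holds.
\begin{itemize}
\item[(i)] $\alpha>1$, $g\le b$, and
\[
g(\theta^*)-g(u)\ \begin{cases}
\le b|u-\theta^*|^{\alpha-1}&\text{if }0<\sigma(u-\theta^*)<\delta,\\
\ge b^{-1}|u-\theta^*|^{\alpha-1}&\text{if }|u-\theta^*|<\delta,\\
\ge b^{-1}&\text{if }|u-\theta^*|\ge\delta.
\end{cases}
\]
\item[(ii)] $0<\alpha<1$, and $g(u)\ge b^{-1}|u-\theta^*|^{\alpha-1}$ if $0<\sigma(u-\theta^*)<\delta$. Moreover, $g(u)\le b(g_0(u)+|u-\theta^*|^{\alpha-1})$ on $[-r_1,r_1]$, where $g_0\ge0$ and $\|g_0\|_{L^{1/(1-\alpha_0)}([-r_1,r_1])}\le b$ for some $\alpha_0\in(\alpha,1]$.
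\end{itemize}
\end{itemize}

Throughout, $K$ is a bounded probability density supported on $[-1,1]$, and $K_h=h^{-1}K(\cdot/h)$. With $n_i=N_i((0,T])$, define
\[
\hat g_h(u)=\frac{T}{n_1n_2}\int_{(0,T]^2}K_h(y-x-u)N_1(dx)N_2(dy),
\]
and put $\hat g_h=0$ if $n_1n_2=0$. Let $\hat\theta_h$ maximize $\hat g_h$ on $[-r,r]$. Under [A1], [A2] and further conditions on $K$, Theorem 4.1 of \cite{SHK} gives a constant $A$ such that
\begin{equation}\label{shk}
\pr(|\hat\theta_h-\theta^*|>Ah)\le C_\eps\,(Th^{\beta_\alpha+\eps})^{-1/2}
\end{equation}
for every $\eps>0$ and polynomially small $h$. The constants depend on the law of $N$ only through those in [A1] and [A2]. Their Theorem 4.2 obtains the rate $T^{-\gamma}$, for every $\gamma<1/\beta_\alpha$, with a bandwidth selected by Lepski's method.

\section{Proposed framework}\label{sec:frame}

We keep [A2] and replace [A1] by either of two conditions. For the first, fix numbers $B_p,D_q\in[1,\infty]$ for $p>2$ and $q>1$. We require only that at least one $B_p$ and at least one $D_q$ be finite.
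\begin{itemize}
\item[{[M]}] $\|N_i(I_0)\|_p\le\lambda_iB_p$ and $\alpha^N_{1,1}(m;r_1)\le(D_q/m)^q$ for all $i=1,2$, $p>2$, $q>1$ and $m\in\mathbb N$.
\item[{[V]}] There is $V<\infty$ such that, for every $T$, every interval $W\subset(-r_1,r_1)$ with $|W|\le1$ and every Borel function $0\le\psi\le1_W$,
\[
\Var\int_{(0,T]\times\R}\psi(y-x)N_1(dx)N_2(dy)\le V(\lambda_1\lambda_2)^2\,T|W|^{\tilde\alpha}.
\]
\end{itemize}
Condition [A1] implies [M] with all $B_p,D_q$ finite. Condition [V] bounds the variance of a pair count by the order of its mean at the peak. For fixed $\alpha,\alpha_0,b,\delta$, let $\mcl P_M$ be the class of laws satisfying [A2] and [M] with the given $(B_p),(D_q)$. Let $\mcl P_V$ be the class satisfying [A2] and [V] with a given $V$.

To describe the rate on $\mcl P_M$, put
\begin{equation}\label{pi}
\tau(p,q)=\frac p{p-2}\cdot\frac{q+1}q,\qquad
\pi(z)=\sup_{p,q}\frac1{D_q}\Bigl(\frac z{B_p^2}\Bigr)^{\tau(p,q)},\qquad
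\tau_*=\inf_{p,q}\tau(p,q).
\end{equation}
Here $0<z<1$, and $(p,q)$ ranges over the pairs with $B_p,D_q<\infty$. Define
\[
\Pi(h)=\begin{cases}
h^{2\alpha-2}\pi(h)&\text{if }\alpha>1\text{ and }\tau_*<2,\\
\pi(h^\alpha)&\text{otherwise.}
\end{cases}
\]
The function $\pi$ is positive and convex, and $\pi(z)/z$ is non-decreasing and at most $1$. So $\Pi$ is continuous and strictly increasing, with $\Pi(h)\le h^\alpha$. For large $T$ we can therefore define $\rho_T$ by
\begin{equation}\label{rho}
T\,\Pi(\rho_T)=1.
\end{equation}

\begin{rmk}[Meaning of the rate]
The following picture motivates \eqref{rho}. A mass $z$ of the CPCF may come from rare, long episodes of intense activity. Up to constants, $\pi(z)$ is the lowest frequency of such episodes that [M] allows. Locating the peak to within $h$ requires detecting a mass $h^\alpha$. This can fail because no episode carrying that mass is observed, which is likely when $T\pi(h^\alpha)\le1$. For $\alpha>1$ it can also fail because the surrounding mass $h$ is measured with relative error $(T\pi(h))^{-1/2}\ge h^{\alpha-1}$.
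\end{rmk}

\begin{proposition}\label{prop:rate}
Let $\beta=\alpha\tau_*+(\alpha-1)_+(2-\tau_*)_+$.
\begin{itemize}
\item[(a)] We have $\rho_T=T^{-1/\beta+o(1)}$. If all $B_p,D_q$ are finite, then $\tau_*=1$ and $\beta=\beta_\alpha$.
\item[(b)] If exactly one $B_p$ and one $D_q$ are finite, then $\rho_T\asymp T^{-1/\beta}$.
\item[(c)] If $B_p\asymp p^{k_1}$ and $D_q\asymp q^{k_2}$ with $k_1,k_2\ge0$, then
$\rho_T\asymp\bigl((\log T)^{2k_1+k_2}/T\bigr)^{1/\beta_\alpha}$.
\end{itemize}
\end{proposition}

Exponential moments and exponential mixing correspond to $k_1=k_2=1$. Bounded counts with a finite range of dependence correspond to $k_1=k_2=0$.

\section{New estimator}\label{sec:est}

Maximizing $\hat g_h$ over $[-r,r]$ compares about $1/h$ noisy values, and the proof of \eqref{shk} controls them by high moments. We instead move from coarse to fine bandwidths and compare a bounded number of values at each step. This device is taken from \cite[Algorithm 2]{AQZ}, where it is analyzed for independent data by exponential inequalities. What matters here is that it works with bounds of Chebyshev type.

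For $j\ge2$, put $h_j=2^{-j}$ and $\mcl G_j=h_j\mathbb Z\cap[-r-\frac12,r+\frac12]$. Let $J=1+\lceil\sqrt{\log T}\rceil$, and let $\hat u_J$ maximize $\hat g_{h_J}$ on $\mcl G_J$. Given a \emph{radius} $A\in\mathbb N$, define
\begin{equation}\label{zoom}
\hat u_j\in\argmax_{u\in\mcl G_j:\ |u-\hat u_{j-1}|\le3Ah_j}\hat g_{h_j}(u)\quad(j>J),\qquad
\hat\theta(A)=\lim_{j\to\infty}\hat u_j .
\end{equation}
Ties are resolved by taking the smallest maximizer. The grids are nested, so the search sets are non-empty. The limit exists, and
\begin{equation}\label{tail}
|\hat\theta(A)-\hat u_k|\le3Ah_k\qquad(k\ge J).
\end{equation}
Thus bandwidths that are too small can do little harm, and no bandwidth has to be selected.

\subsection{Selection of the radius}

The recursion works for every radius of at least
\[
A_0:=1+\bigl\lceil3(2b^2)^{1/|\alpha-1|}\bigr\rceil,
\]
but $A_0$ is unknown, and a diverging radius would put a diverging factor into the error bound. We therefore choose the radius from the coarse scales, where $\hat g_h$ is very accurate. Set
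\[
\hat\Gamma_j(A)=\max_{u\in\mcl G_j}\hat g_{h_j}(u)-\max_{u\in\mcl G_j:\ |u-\hat u_J|>Ah_j}\hat g_{h_j}(u).
\]
Fix any integer $A_{\min}\ge2$. Let $\hat A$ be the smallest integer $A\ge A_{\min}$ such that
\begin{equation}\label{test}
\hat\Gamma_j(A')\le2^{A'}\hat\Gamma_j(A)\quad\text{for all integers $A',j$ with }A\le A'\le j\le J/2.
\end{equation}
The condition is void for $A>J/2$, so $\hat A$ exists. Our estimator is $\hat\theta=\hat\theta(\hat A+1)$.

\begin{theorem}\label{thm:upper}
Consider either of the following settings:
\begin{itemize}
\item[(a)] $\mcl P=\mcl P_M$ and $\rho=\rho_T$, where $\alpha<1$ or $\tau_*\ne2$;
\item[(b)] $\mcl P=\mcl P_V$ and $\rho=T^{-1/\beta_\alpha}$.
\end{itemize}
There is a constant $C$, depending only on $\mcl P$, $K$ and $A_{\min}$, such that for every $t\ge1$,
\begin{equation}\label{pointwise}
\sup_{\pr\in\mcl P}\ \limsup_{T\to\infty}\ \pr(|\hat\theta-\theta^*|>t\rho)\le Ct^{-\alpha}.
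\end{equation}
If $A_{\min}\ge A_0$, then also
\begin{equation}\label{uniform}
\limsup_{T\to\infty}\ \sup_{\pr\in\mcl P}\ \pr(|\hat\theta-\theta^*|>t\rho)\le Ct^{-\alpha}.
\end{equation}
\end{theorem}

With $A_{\min}=2$, the estimator uses nothing about the model except $r$, and $\hat\theta=\theta^*+O_p(\rho)$ for every law in every class covered by the theorem. Under [A1] we have $\tau_*=1$, so (a) applies, and $\rho_T=o(T^{-\gamma})$ for all $\gamma<1/\beta_\alpha$. This sharpens the rates in \cite[Theorems 4.1 and 4.2]{SHK}.

\begin{rmk}[Stopping the recursion]
In both settings $\rho\ge T^{-1/\alpha}$. By \eqref{tail}, the theorem remains true if \eqref{zoom} is stopped at $j=\lceil(\log T)^2\rceil$.
\end{rmk}

\subsection{Minimax lower bound for the convergence rate}

For a lower bound, the class must not be too small. As in \cite[Theorem 4.3]{SHK}, we therefore ask that its constants exceed certain thresholds.

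\begin{theorem}\label{thm:lower}
Let $\delta\le1/2$. There is $b_0=b_0(\alpha,\delta,r)$ with the following property. If $b\ge b_0$, and if $B_p\ge110$ and $D_q\ge80r_1$ for all $p,q$, then
\[
\liminf_{T\to\infty}\ \inf_{\tilde\theta}\ \sup_{\pr\in\mcl P_M}\pr(|\tilde\theta-\theta^*|\ge\rho_T)>0,
\]
where $\tilde\theta$ ranges over all estimators based on $N\cap[0,T]$. This remains true if the supremum is restricted to laws with
\begin{equation}\label{fullmix}
\alpha^N_{c_1,c_2}(k;r_1)\le c_1(D_q/k)^q\quad\text{for all }c_1,c_2,k\in\mathbb N\text{ and }q>1.
\end{equation}
\end{theorem}

Together with \eqref{uniform}, this shows that $\rho_T$ is the minimax rate on $\mcl P_M$ whenever $\alpha<1$ or $\tau_*\neq2$. If all $B_p,D_q$ are finite, it is also the minimax rate on the class defined by [A1] and [A2] with $B_{c,q}=cD_q^q$.

\begin{corollary}\label{cor}
Let $\delta\le1/2$ and $b\ge b_0$.
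\begin{itemize}
\item[(a)] If $V$ is large enough, the minimax rate on $\mcl P_V$ is $T^{-1/\beta_\alpha}$.
\item[(b)] Let $1\le\ell_T=T^{o(1)}$. There are constants in [A1], not depending on $T$, such that the class $\mcl P$ defined by [A1] and [A2] satisfies
\[
\liminf_{T\to\infty}\ \inf_{\tilde\theta}\ \sup_{\pr\in\mcl P}\pr\bigl(|\tilde\theta-\theta^*|\ge\ell_TT^{-1/\beta_\alpha}\bigr)>0.
\]
In particular, no estimator satisfies \eqref{shk} with $\eps=0$ on every such class.
\end{itemize}
\end{corollary}

\begin{rmk}[The critical case]\label{rmk:critical}
Suppose that $\alpha>1$ and $\tau_*=2$. Theorem \ref{thm:lower} still applies. Theorem \ref{thm:upper} applies to the larger class given by a single pair $(p,q)$ with $\tau(p,q)$ slightly above $2$. Hence the minimax rate is $T^{-1/(2\alpha)+o(1)}$. We do not determine the subpolynomial factor in this case.
\end{rmk}

\section{Hawkes and Neyman--Scott models}\label{sec:models}

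A Poisson cluster process is formed by translating i.i.d.\ copies of a finite bivariate configuration $\mcl C=(\mcl C_1,\mcl C_2)$ to the points of a homogeneous Poisson process. Let $S=|\mcl C_1|+|\mcl C_2|$, and let $Y(W)$ be the number of pairs $(x,y)\in\mcl C_1\times\mcl C_2$ with $y-x\in W$.

\begin{proposition}\label{prop:cluster}
Assume [A2]. Condition [V] holds in each of the following cases.
\begin{itemize}
\item[(a)] $N$ is a Poisson cluster process with $\E S^2<\infty$, and $\E Y(W)^2\le L|W|^{\tilde\alpha}$ for some $L$ and all intervals $W$ as in [V].
\item[(b)] $N$ is a Neyman--Scott process with $\E S^4<\infty$. That is, given the sizes $M_i=|\mcl C_i|$, all points of $\mcl C$ are independent, and those of $\mcl C_i$ have a fixed law $F_i$.
\item[(c)] Up to a deterministic shift of $N_2$, the process $N$ is a stationary linear Hawkes process with kernels $\phi_{ij}\ge0$. The matrix $(\int\phi_{ij})$ has spectral radius less than $1$, and $\int_W(\phi_{12}+\phi_{21})\le L|W|^{\tilde\alpha}$ for some $L$ and all intervals $W$ with $|W|\le1$.
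\end{itemize}
In each case, therefore, $\hat\theta=\theta^*+O_p(T^{-1/\beta_\alpha})$.
\end{proposition}

Part (b) covers the lagged Neyman--Scott models of \cite[Section 5.1]{SHK}, whose offspring numbers are Poisson. A gamma density with shape $s$ gives mass $O(|W|^{s\wedge1})$ to an interval $W$. In the Hawkes models of \cite{SHK}, the cross kernels have shapes of at least $\tilde\alpha$, so part (c) covers them.

\section{Concluding remarks}\label{sec:conc}

The accuracy of lead-lag estimation depends on the clustering of events as well as on the shape of the CPCF. The rate $T^{-1/\beta_\alpha}$ is exact under [V]. Under moment and mixing bounds alone, the exact rate is given by \eqref{rho}.

Several questions remain. The first is the subpolynomial factor in Remark \ref{rmk:critical}, together with the range $q\le1$. The second is whether one estimator can satisfy the uniform bound \eqref{uniform} for all $(\alpha,b)$ at once. Ours satisfies \eqref{pointwise} for all of them, but we prove \eqref{uniform} only when $A_0\le A_{\min}$. Finally, our results are asymptotic, our constants are not optimized, and we have not studied finite-sample performance.

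\appendix
\section*{Appendix}
\section{Proofs}

Unless stated otherwise, constants in $\lesssim$ and $\asymp$, and thresholds in ``large $T$'', depend only on the class, $K$ and $A_{\min}$.

\subsection{Proof of Proposition \ref{prop:rate}}

We have $\pi(z)\le z^{\tau_*}$, and $\pi(z)\ge c_{p,q}z^{\tau(p,q)}$ with $c_{p,q}>0$ for every pair in \eqref{pi}. Hence
\begin{equation}\label{piexp}
\pi(z)=z^{\tau_*+o(1)}\qquad(z\to0).
\end{equation}
So $\Pi(h)=h^{\beta+o(1)}$, which gives (a). In (b), $\Pi(h)$ is a constant multiple of $h^\beta$.

For (c), put $L=\log(1/z)$. Since $\tau(p,q)\ge1+2/p+1/q$,
\[
\pi(z)\lesssim z\,\sup_p\bigl(p^{-2k_1}e^{-2L/p}\bigr)\sup_q\bigl(q^{-k_2}e^{-L/q}\bigr)\lesssim zL^{-2k_1-k_2}.
\]
The choice $p=q=L$ has $\tau(p,q)=1+O(1/L)$ and gives the reverse inequality for small $z$. Thus $\Pi(h)\asymp h^{\beta_\alpha}(\log(1/h))^{-2k_1-k_2}$, and (c) follows. \qed

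\subsection{Preliminaries}

By [A2], and H\"older's inequality in case (ii),
\begin{equation}\label{mass}
\int_Wg(u)du\lesssim|W|^{\tilde\alpha}\quad\text{for all intervals }W\subset[-r_1,r_1]\text{ with }|W|\le1.
\end{equation}
For $h\le1/4$ and $|u|\le r+1/2$, put
\[
\tilde g_h(u)=\frac{n_1n_2}{T^2\lambda_1\lambda_2}\hat g_h(u),\qquad f_h(u)=\int_\R K_h(v-u)g(v)dv.
\]
By \eqref{mass}, $f_h(u)\lesssim h^{\tilde\alpha-1}$. Replacing $\hat g_h$ by $\tilde g_h$ changes neither the maximizers $\hat u_j$ nor the test \eqref{test}, so we make this replacement from now on.

The first lemma combines truncation with the quantile form of the covariance inequality, which is due to Rio \cite{Rio}.

\begin{lemma}\label{lem:dev}
Let $p>2$, $q>1$ and $B,D\in[1,\infty)$. Let $X_0,\dots,X_{T-1}\ge0$ be identically distributed, with $\E X_0\le\mu$, $\|X_0\|_{p/2}\le B^2$ and $\alpha(\sigma(X_i),\sigma(X_j))\le(D/|i-j|)^q$ for $i\ne j$. Put $\tau=\tau(p,q)$ and $\pi_0(z)=D^{-1}(z/B^2)^\tau$. Then the average $\bar X$ satisfies, for all $t>0$ and $0<z_0\le\mu$,
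\begin{equation}\label{dev}
\pr(|\bar X-\E X_0|\ge t)\le\frac{4z_0}t+\frac{16}{Tt^2}
\left\{\frac q{q-1}\frac{z_0^2}{\pi_0(z_0)}+\tau\int_{z_0}^\mu\frac{z\,dz}{\pi_0(z)}+\frac{\mu^2}{\pi_0(\mu)}\right\}.
\end{equation}
\end{lemma}

\begin{proof}
Dividing $X_j,\mu,z_0,t$ by $B^2$, we may assume $B=1$. Put
\[
s=p/2,\qquad v_0=z_0^{s/(s-1)},\qquad v_1=\mu^{s/(s-1)},\qquad M=v_0^{-1/s},\qquad Y_j=X_j\wedge M.
\]
Then $\E(X_0-Y_0)\le M^{1-s}=z_0$. By Markov's inequality, the centered average of the $X_j-Y_j$ has modulus at least $t/2$ with probability at most $4z_0/t$.

Let $Q(v)=\mathrm{Leb}\{x\ge0:\pr(Y_0>x)>v\}$. Markov's inequality gives $Q(v)\le\min\{M,v^{-1/s},\mu/v\}$. Put $a_0=1$ and $a_m=1\wedge(D/m)^q$. Then
\begin{align*}
\Cov(Y_i,Y_{i+m})&=\int_0^\infty\!\!\int_0^\infty\Cov(1_{\{Y_i>x\}},1_{\{Y_{i+m}>y\}})\,dxdy\\
&\le\int_0^\infty\!\!\int_0^\infty\min\{a_m,\pr(Y_0>x),\pr(Y_0>y)\}\,dxdy=\int_0^{a_m}Q(v)^2dv.
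\end{align*}
For $0<v<1$, at most $2Dv^{-1/q}$ integers $m\ge0$ have $a_m>v$. Hence
\[
\Var\bar Y\le\frac{4D}T\int_0^1v^{-1/q}Q(v)^2dv.
\]
Use the three bounds on $Q$ on $(0,v_0]$, $(v_0,v_1]$ and $(v_1,\infty)$, respectively. In the middle range, substitute $z=v^{1-1/s}$. Since $1-1/q-2/s=(1-1/s)(2-\tau)$, the integral is at most
\[
\frac q{q-1}z_0^{2-\tau}+\frac s{s-1}\int_{z_0}^\mu z^{1-\tau}dz+\mu^{2-\tau}.
\]
As $s/(s-1)\le\tau$, Chebyshev's inequality at level $t/2$ completes the proof.
\end{proof}

The next bound is the only probabilistic input to Theorem \ref{thm:upper}.

\begin{lemma}\label{lem:point}
In either setting of Theorem \ref{thm:upper}, for large $T$ and all $h\le1/4$, $|u|\le r+1/2$ and $0<\eps\le1$,
\[
\pr\bigl(|\tilde g_h(u)-f_h(u)|\ge\eps h^{\alpha-1}\bigr)\lesssim\eps^{-2}(\rho/h)^\alpha.
\]
\end{lemma}

\begin{proof}
We may assume $h\ge\rho$. Define
\[
X_j=\frac1{C_1\lambda_1\lambda_2}\int_{I_j\times\R}K\Bigl(\frac{y-x-u}h\Bigr)N_1(dx)N_2(dy).
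\]
This variable is $\sigma(N\cap(I_j\oplus r_1))$-measurable, and the integral is at most $\|K\|_\infty N_1(I_j)N_2(I_j\oplus r_1)$. Choose the constant $C_1$ so large that $\E X_j=hf_h(u)/C_1\le\mu:=h^{\tilde\alpha}$ and $C_1\ge\|K\|_\infty(2\lceil r_1\rceil+1)$. Under [M], the Cauchy--Schwarz inequality then gives $\|X_j\|_{p/2}\le B_p^2$ for all $p$.

The difference $C_1\bar X/h-\tilde g_h(u)$ is non-negative and involves only points $x$ within $r_1$ of $\{0,T\}$. By \eqref{campbell}, its mean is at most $2r_1f_h(u)/T\lesssim1/(Th)$. So it is at least $\eps h^{\alpha-1}/2$ with probability $\lesssim(\eps Th^\alpha)^{-1}\le\eps^{-1}(\rho/h)^\alpha$, because $T\rho^\alpha\ge1$. It remains to bound
\[
P_*:=\pr(|\bar X-\E X_0|\ge t),\qquad t=\eps h^\alpha/(2C_1).
\]
Under [V], Chebyshev's inequality gives $P_*\lesssim\eps^{-2}h^{\tilde\alpha-2\alpha}/T=\eps^{-2}(\rho/h)^{\beta_\alpha}$. This suffices, since $\beta_\alpha\ge\alpha$.

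Now assume [M]. Let $z_T=\rho$ if $\alpha>1$ and $\tau_*<2$, and $z_T=\rho^\alpha$ otherwise. Choose $(p,q)=(p_T,q_T)$ so that $\pi_0(z)=D_q^{-1}(z/B_p^2)^{\tau(p,q)}$ satisfies $\pi_0(z_T)\ge\pi(z_T)/2$. Since $\pi_0(z_T)\le z_T^{\tau(p,q)}$, \eqref{piexp} gives $\tau(p_T,q_T)\to\tau_*$. The pairs in \eqref{pi} form a product set, so the factor $1+1/q_T$ converges to its own infimum, which is less than $2$. Thus $\tau$ and $q/(q-1)$ stay bounded. If $\tau_*\ne2$, then $\tau$ also stays away from $2$. Let $H$ be the expression in braces in \eqref{dev}.

\emph{Case $\alpha<1$.} Take $z_0=\rho^\alpha\le\mu=h^\alpha$. For $z\ge z_0$ we have $z/\pi_0(z)\le z_0/\pi_0(z_0)\le2Tz_0$ by \eqref{rho}. So $H\lesssim Tz_0\mu$, and $P_*\lesssim\eps^{-2}z_0/h^\alpha$.

\emph{Case $\alpha>1$, $\tau_*>2$.} Take $z_0=\rho^\alpha\le\mu=h$. Here $H\lesssim z_0^2/\pi_0(z_0)\le2Tz_0^2$. Since $z_0\le h^\alpha$, again $P_*\lesssim\eps^{-2}z_0/h^\alpha$.

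\emph{Case $\alpha>1$, $\tau_*<2$.} Let $z_0\downarrow0$. In the limit,
\[
H\lesssim h^2/\pi_0(h)\le h\rho/\pi_0(\rho)\le2Th\rho^{2\alpha-1}.
\]
So $P_*\lesssim\eps^{-2}(\rho/h)^{2\alpha-1}\le\eps^{-2}(\rho/h)^\alpha$.
\end{proof}

The normalized population version of $\hat\Gamma_j$ is
\[
\gamma_j(A)=h_j^{1-\alpha}\Bigl\{\max_{u\in\mcl G_j}f_{h_j}(u)-\max_{u\in\mcl G_j:\ |u-\theta^*|>Ah_j}f_{h_j}(u)\Bigr\}.
\]
It is non-decreasing in $A$. The lower bound below is a grid version of \cite[Lemma A.5]{SHK}.

\begin{lemma}\label{lem:gap}
Assume [A2] and put $c_0=1/(12b)$. There are $j_0,C_0$, depending only on the class and $K$, such that for all $j\ge j_0$,
\[
\gamma_j(A_0)\ge c_0,\qquad\text{and}\qquad\gamma_j(A)\le C_0A^\alpha\quad\text{for }1\le A\le j+1.
\]
\end{lemma}

\begin{proof}
Write $h=h_j$, and take $j$ so large that $(j+3)h<\delta\wedge\frac12$ and $A_0h\le1$. For $1\le A\le j+1$, there is $u_A\in\mcl G_j$ with $Ah<\sigma(u_A-\theta^*)\le(A+1)h$. The density $K_h(\cdot-u_A)$ is carried by $\{v:0<\sigma(v-\theta^*)\le(A+2)h\}$. Let $u\in\mcl G_j$ satisfy $|u-\theta^*|>A_0h$.

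Suppose $\alpha>1$. By [A2](i) and the definition of $A_0$,
\begin{align*}
f_h(u_A)&\ge g(\theta^*)-b((A+2)h)^{\alpha-1},\\
f_h(u)&\le g(\theta^*)-b^{-1}((A_0-1)h)^{\alpha-1}\le g(\theta^*)-2b(3h)^{\alpha-1}.
\end{align*}
Taking $A=1$ gives $\gamma_j(A_0)\ge b3^{\alpha-1}\ge c_0$. Since $f_h\le g(\theta^*)$, the first line also gives $\gamma_j(A)\le b(A+2)^{\alpha-1}$.

Suppose $\alpha<1$. Then $f_h(u_1)\ge(3h)^{\alpha-1}/b$, while H\"older's inequality gives
\[
f_h(u)\le b((A_0-1)h)^{\alpha-1}+2b^2\|K\|_\infty h^{\alpha_0-1}\le\frac{(3h)^{\alpha-1}}{2b}+2b^2\|K\|_\infty h^{\alpha_0-1}.
\]
As $\alpha_0>\alpha$, we get $\gamma_j(A_0)\ge c_0$ for large $j$. The upper bound follows from $0\le f_h\lesssim h^{\alpha-1}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:upper}}

Fix an integer $A_1\ge\max\{A_0+1,j_0,A_{\min}\}$ such that $C_0(a+1)^\alpha+1\le2^{a-1}c_0$ for all $a\ge A_1$. Put $c_*=2^{-A_1-1}c_0$. Call a radius $A$ \emph{good} if $\gamma_j(A)\ge c_*$ for all $j\ge A_1$. This is a non-random property, and every $A\ge A_0$ is good. Define
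\[
\Omega_T=\bigl\{|\tilde g_{h_j}(u)-f_{h_j}(u)|\le h_j^{\alpha-1}/J\ \text{ for all }2\le j\le J\text{ and }u\in\mcl G_j\bigr\}.
\]
Since $J=o(\log T)$ and $\rho$ decays polynomially, Lemma \ref{lem:point} gives
\begin{equation}\label{omega}
\sup_{\pr\in\mcl P}\pr(\Omega_T^c)\lesssim J^22^{(1+\alpha)J}\rho^\alpha\to0.
\end{equation}

\begin{lemma}\label{lem:zoom}
For large $T$, every good radius $A$ and every $k\ge J$,
\[
\pr\bigl(\Omega_T\cap\{|\hat\theta(A)-\theta^*|>4Ah_k\}\bigr)\lesssim A(\rho/h_k)^\alpha.
\]
\end{lemma}

\begin{proof}
Let $\Omega'$ be the event that $|\tilde g_{h_j}(u)-f_{h_j}(u)|<c_*h_j^{\alpha-1}/2$ for all $J<j\le k$ and all $u\in\mcl G_j$ with $|u-\theta^*|\le5Ah_j$. For each $j$ there are at most $10A+1$ such points, and they are non-random. By Lemma \ref{lem:point},
\[
1-\pr(\Omega')\lesssim A\sum_{j\le k}(\rho/h_j)^\alpha\lesssim A(\rho/h_k)^\alpha.
\]
We show by induction that $|\hat u_j-\theta^*|\le Ah_j$ on $\Omega_T\cap\Omega'$ for $J\le j\le k$. For $j=J$, this follows from $\gamma_J(A)\ge c_*>2/J$.

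Suppose that it holds for $j-1$, so that $|\hat u_{j-1}-\theta^*|\le2Ah_j$. The search set in \eqref{zoom} then lies within $5Ah_j$ of $\theta^*$, and contains every point of $\mcl G_j$ within $Ah_j$ of $\theta^*$. Since $\gamma_j(A)>0$, it contains a maximizer $u^*$ of $f_{h_j}$ on $\mcl G_j$. For any $u$ in the search set with $|u-\theta^*|>Ah_j$,
\[
\tilde g_{h_j}(u^*)-\tilde g_{h_j}(u)>(\gamma_j(A)-c_*)h_j^{\alpha-1}\ge0.
\]
So $\hat u_j\neq u$, which completes the induction. The lemma now follows from \eqref{tail}.
\end{proof}

\begin{lemma}\label{lem:radius}
For each $\pr\in\mcl P$ there is $T_0$ such that, for $T\ge T_0$ and on $\Omega_T$, we have $\hat A\le A_1$ and $\hat A+1$ is good. If $A_{\min}\ge A_0$, then $T_0$ can be chosen independently of $\pr$.
\end{lemma}

\begin{proof}
Work on $\Omega_T$, with $T$ so large that $J\ge j_0$, $2/J\le c_0/2$ and $A_0\le2^{J/2}$. By Lemma \ref{lem:gap}, $|\hat u_J-\theta^*|\le A_0h_J\le h_j$ for all $j\le J/2$. Hence $\hat\gamma_j:=h_j^{1-\alpha}\hat\Gamma_j$ satisfies
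\begin{equation}\label{sandwich}
\gamma_j(A-1)-2/J\le\hat\gamma_j(A)\le\gamma_j(A+1)+2/J\qquad(A\ge2,\ 2\le j\le J/2).
\end{equation}
For $A_1\le A'\le j\le J/2$, this and Lemma \ref{lem:gap} yield
\[
\hat\gamma_j(A')\le C_0(A'+1)^\alpha+1\le2^{A'-1}c_0\le2^{A'}\hat\gamma_j(A_1).
\]
So $A_1$ passes the test \eqref{test}, and $\hat A\le A_1$. If $A_{\min}\ge A_0$, then $\hat A+1$ is automatically good. No threshold used so far depends on $\pr$.

In general, let $A\in[A_{\min},A_1]$ be an integer such that $A+1$ is not good. There is $j\ge A_1$, depending on $\pr$ but not on $T$, with $\gamma_j(A+1)<c_*$. Once $J\ge2j$ and $J$ is large, \eqref{sandwich} gives
\[
2^{A_1}\hat\gamma_j(A)\le c_0/2+2^{A_1+1}/J<c_0-2/J\le\hat\gamma_j(A_1).
\]
So $A$ fails \eqref{test} with $A'=A_1$. There are finitely many such $A$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
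Fix $t\ge1$, and define $k$ by $4(A_1+1)h_k\le t\rho<8(A_1+1)h_k$. Then $k\ge J$ for large $T$. By Lemma \ref{lem:radius}, and Lemma \ref{lem:zoom} summed over the good radii $A\le A_1+1$,
\[
\pr(|\hat\theta-\theta^*|>t\rho)\le\pr(\Omega_T^c)+Ct^{-\alpha}
\]
for all large $T\ge T_0$. Both claims follow from \eqref{omega}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lower}}

We add rare episodes of activity to a background process, so that only the episodes carry information about $\theta^*$. Rare long excursions are also what shows the sharpness of moment and mixing conditions in \cite{DMR}. To keep the counts bounded, we use Mat\'ern's hard-core thinning \cite{Matern}. The last step is a two-point Hellinger argument, as in \cite{SHK}. In this subsection, implicit constants depend only on $\alpha$ and $r$.

Fix $\nu>0$, $m,n\in\mathbb N$ and the law of a random \emph{pattern} $(s_1,\dots,s_n;s'_1,\dots,s'_n)\in[-2,2]^{2n}$. We assume that its coordinates are a.s.\ distinct, and that all differences $s'_j-s_i$ have the same density $f$. Take a Poisson process of \emph{germs} with rate $\nu$. Give each germ, independently, a pattern and independent uniform variables $U_0,\dots,U_{m-1}$ on $[0,1]$. Retain a germ if no other germ lies within distance $10m$. A retained germ at $t$ produces $m$ \emph{bursts}. Burst $k\in\{0,\dots,m-1\}$ has center $t+10k+U_k$, points of type 1 at offsets $s_i$ from the center, and points of type 2 at offsets $s'_i$. We call the resulting simple stationary process an \emph{episode process}.

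\begin{lemma}\label{lem:episode}
An episode process $N$ has the following properties.
\begin{itemize}
\item[(a)] Both intensities equal $\nu e^{-20\nu m}mn$, and $N_i(I_0)\le n$.
\item[(b)] $N\cap E$ is a function of the marked germs in $E\oplus20m$. The probability that $E$ contains a point of $N$ is at most $\nu m\,\mathrm{Leb}(E\oplus2)$.
\item[(c)] The cross-intensity $\lambda_1\lambda_2g$ equals $\nu e^{-20\nu m}mn^2f+R$, where $R=0$ on $(-5,5)$ and
$0\le R\le(\nu mn)^2+\nu(m-1)n^2$.
\end{itemize}
\end{lemma}

\begin{proof}
A germ is retained with probability $e^{-20\nu m}$, independently of its marks. Distinct burst centers are at least $9$ apart, so points of distinct bursts are at least $5$ apart. This proves (a).

All points produced by a germ lie at distance less than $10m$ from it, and its retention depends on the germs within a further $10m$. Burst centers have intensity at most $\nu m$. This proves (b).

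In (c), the first term comes from pairs in the same burst. All other pairs have lags outside $(-5,5)$. Without thinning, pairs from distinct germs would have density $(\nu mn)^2$, and thinning only removes pairs. Finally, take a pair from bursts $k\ne k'$ of one germ. Its lag has density at most $1$, because of $U_{k'}$, and lies within $5$ of $10(k'-k)$. So almost every lag determines $k'-k$, which leaves at most $(m-1)n^2$ pairs per germ.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Put $h=\rho_T$. Let $(z,\eta)=(h,h^{\alpha-1})$ if $\alpha>1$ and $\tau_*<2$, and $(z,\eta)=(h^\alpha,1)$ otherwise. In both cases,
\begin{equation}\label{balance}
z\eta=h^\alpha,\qquad T\eta^2\pi(z)=1.
\end{equation}
For large $T$ and $\omega\in\{-1,1\}$, we construct a law $\pr_\omega\in\mcl P_M$ with lead-lag time $\theta=4\omega h$.

\paragraph{Step 1: Parameters.}
Define
\[
v=\sup_p\bigl(z/B_p^2\bigr)^{p/(p-2)},\qquad\bar n=\sqrt{z/v},\qquad\bar m=\inf_qD_qv^{-1/q}.
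\]
Then $0<v\le z/110^2$, $\bar n\ge110$ and $80r_1\le\bar m<\infty$. Directly from these definitions,
\begin{equation}\label{param}
\bar nv^{1/p}\le B_p,\qquad v\le(D_q/\bar m)^q\quad\text{for all }p,q,\qquad v/\bar m=\pi(z).
\end{equation}
Put $\lambda=1/(20e)$, so that $110\lambda\ge2$, and set
\[
n=\lfloor\lambda\bar n/2\rfloor,\qquad m=\lfloor\bar m/80\rfloor,\qquad\nu=\frac v{(2r_1+5)m},\qquad\mu=\nu e^{-20\nu m}mn^2.
\]
Then $m,n\ge1$, and
\begin{equation}\label{param2}
z\lesssim\mu\le\nu mn^2\le\lambda^2z/4,\qquad\nu\le160\pi(z).
\end{equation}

\paragraph{Step 2: The two laws.}
If $\alpha>1$, let $\zeta$ be uniform on $[-2h,2h]$ and put $\xi=h$. If $\alpha<1$, let $\zeta$ have density $\alpha h^{-\alpha}u^{\alpha-1}$ on $(0,h)$ and put $\xi=\zeta/2$. Let $Y_i,Y'_i$ be uniform on $[0,1]$. Let the \emph{label} $L\in\{-1,1\}$ equal $\omega$ with probability $(1+\eta)/2$. All these variables are independent. Let $N''$ be the episode process with parameters $\nu,m,n$ and pattern
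\[
s_i=\xi Y_i,\qquad s'_i=4hL+\zeta+\xi Y'_i\qquad(i=1,\dots,n).
\]
Write $\phi$ for the density of $\zeta+\xi(Y'_1-Y_1)$. If $\alpha>1$, then
\begin{equation}\label{phi1}
0\le\phi\le\frac1{4h},\qquad\phi=\frac1{4h}\ \text{ on }[-h,h],\qquad\phi=0\ \text{ outside }(-3h,3h).
\end{equation}
If $\alpha<1$, put $Z=1+(Y'_1-Y_1)/2\in[\frac12,\frac32]$. Then $\phi(u)=\alpha h^{-\alpha}u^{\alpha-1}\E[Z^{-\alpha}1_{\{u<hZ\}}]$ for $u>0$, and $\phi(u)=0$ for $u\le0$. Therefore
\begin{equation}\label{phi2}
\phi(u)\lesssim h^{-\alpha}|u|^{\alpha-1}\ \text{ on }\R,\qquad\phi(u)\gtrsim h^{-\alpha}u^{\alpha-1}\ \text{ on }(0,h/2).
\end{equation}

Next, let $d(u)=\mathrm{dist}(u,\{-4h,4h\})$ and
\[
G(u)=\begin{cases}(1-d(u)^{\alpha-1})_+&\text{if }\alpha>1,\\(|u|\vee h)^{\alpha-1}1_{[-1,1]}(u)&\text{if }\alpha<1,\end{cases}
\qquad a=\frac{\lambda+\mu(1-\eta)}{\int G}\asymp1.
\]
Define $w$ by
\[
\lambda w(u)=aG(u)-\frac{\mu(1-\eta)}2\{\phi(u-4h)+\phi(u+4h)\}.
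\]
Then $w$ has integral $1$ and vanishes outside $[-2,2]$. It is clearly non-negative if $\eta=1$. If $\alpha>1$, then $\int G\le3$, so $a\ge\lambda/3>1/200$. By \eqref{param2} and \eqref{phi1}, the subtracted term is then at most $\lambda^2/32$. It vanishes outside $[-7h,7h]$, and $G\ge1/2$ on that interval. Hence $w$ is a probability density in all cases.

Let $N'$ be an independent episode process with germ rate $1/20$, one burst per germ, and pattern $(0;s')$, where $s'$ has density $w$. Its intensities equal $\lambda$, and its law does not depend on $\omega$. Let $\pr_\omega$ be the law of $N=N'+N''$. This process is simple and stationary, with $\lambda_1=\lambda_2=\lambda+\mu/n\asymp1$. By Lemma \ref{lem:episode}(c) and independence,
\begin{equation}\label{cpcf}
\lambda_1\lambda_2\,g(u)=aG(u)+\mu\eta\,\phi(u-\theta)+2\lambda\mu/n+R(u),
\end{equation}
where $R=0$ on $(-5,5)$ and $0\le R\le1/400+o(1)$. Also, $\mu\eta\asymp h^\alpha$ by \eqref{balance} and \eqref{param2}.

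\paragraph{Step 3: Condition [A2].}
Suppose $\alpha>1$. Then $g\lesssim1$, and for $|u|<5$,
\[
\lambda_1\lambda_2\{g(\theta)-g(u)\}=a\min\{1,d(u)^{\alpha-1}\}+\mu\eta\{\phi(0)-\phi(u-\theta)\}.
\]
By \eqref{phi1}, the last term lies between $0$ and $\mu\eta/(4h)\asymp h^{\alpha-1}$. It vanishes for $|u-\theta|\le h$, and equals the upper value for $|u-\theta|\ge3h$. Moreover, $d(u)=|u-\theta|$ if $|u-\theta|\le4h$, and $d(u)\vee h\asymp|u-\theta|$ otherwise. For $|u|\ge5$, the left side is at least $a-R(u)\ge1/400-o(1)$. Altogether,
\[
g(\theta)-g(u)\asymp\min\{1,|u-\theta|^{\alpha-1}\}\qquad(u\in\R).
\]
This gives [A2](i) for all $b\ge b_0(\alpha,\delta,r)$.

Suppose $\alpha<1$. Since $|u-\theta|\le5(|u|\vee h)$, \eqref{phi2} and \eqref{cpcf} give $g(u)\lesssim1+|u-\theta|^{\alpha-1}$. For $0<u-\theta<h/2$, the term containing $\phi$ gives $g(u)\gtrsim(u-\theta)^{\alpha-1}$. For $h/2\le u-\theta<1/2$, the term $aG$ gives the same bound, because $|u|\vee h\le9(u-\theta)$. So [A2](ii) holds with $\sigma=1$, $g_0\equiv1$, any $\alpha_0$ and all $b\ge b_0(\alpha,\delta,r)$.

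\paragraph{Step 4: Moments and mixing.}
Lemma \ref{lem:episode}(a) gives $N'_i(I_0)\le1$ and $\E N''_i(I_0)^p\le n^{p-1}\E N''_i(I_0)\le n^pv$. By \eqref{param},
\[
\|N_i(I_0)\|_p\le1+nv^{1/p}\le1+\lambda B_p/2\le\lambda_iB_p.
\]
We now prove \eqref{fullmix}, which contains the mixing part of [M]. It is trivial for $k\le80r_1$. Let $k>80r_1$, and let $E_1,E_2$ be as in the definition of $\alpha^N_{c_1,c_2}(k;r_1)$. Their distance is at least $k-1-2r_1\ge k/2>40$. By Lemma \ref{lem:episode}(b), $N'\cap E_1$ and $N'\cap E_2$ are independent. If $k\ge\bar m$, then $k/2\ge40m$. The same then holds for $N''$, and the coefficient vanishes.

If $k<\bar m$, take events $H_i\in\sigma(N\cap E_i)$. Let $H'_1$ be the event obtained from $H_1$ by replacing $N$ with $N'$. It is independent of $H_2$, and it agrees with $H_1$ unless $E_1$ contains a point of $N''$. By Lemma \ref{lem:episode}(b) and \eqref{param},
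\[
|\Cov(1_{H_1},1_{H_2})|\le\E|1_{H_1}-1_{H'_1}|\le c_1(2r_1+5)\nu m=c_1v\le c_1(D_q/k)^q.
\]
Thus both laws belong to $\mcl P_M$ and satisfy \eqref{fullmix}.

\paragraph{Step 5: Testing.}
Under both laws, $N\cap[0,T]$ is the same function of $N'$ and of the germs of $N''$ in $[0,T]\oplus20m$, together with their variables $L,\zeta,Y_i,Y'_i,U_k$. Only the law of the labels depends on $\omega$. The two label laws have Hellinger affinity $\sqrt{1-\eta^2}\ge1-\eta^2$. The number of germs is Poisson with mean $\nu(T+40m)$. So the two laws of these enlarged data have affinity
\[
\exp\bigl\{-\nu(T+40m)(1-\sqrt{1-\eta^2})\bigr\}\ge\exp\{-\nu T\eta^2-40\nu m\}\ge e^{-200},
\]
by \eqref{balance} and \eqref{param2}. Le Cam's inequality $\int dP\wedge dQ\ge\frac12(\int\sqrt{dPdQ})^2$ \cite[Lemma 2.3]{Tsybakov} now gives
\[
\pr_1(\tilde\theta\le0)+\pr_{-1}(\tilde\theta>0)\ge e^{-400}/2
\]
for every estimator $\tilde\theta$. On each of these events, the error under the corresponding law is at least $4h=4\rho_T$.
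\end{proof}

\subsection{Proof of Corollary \ref{cor}}

(a) Take $B_p\equiv110$ and $D_q\equiv80r_1$. Then $\rho_T\asymp T^{-1/\beta_\alpha}$ by Proposition \ref{prop:rate}(c). Letting $p,q\to\infty$ in [M] gives $N_i(I_0)\le110\lambda_i$, and $\alpha^N_{1,1}(m;r_1)=0$ for $m>80r_1$. Split the integral in [V] according to the interval $I_j$ that contains $x$. Each term is $\lesssim\lambda_1\lambda_2$, and has mean $\lesssim\lambda_1\lambda_2|W|^{\tilde\alpha}$ by \eqref{mass}. Terms more than $80r_1$ apart are independent. Hence $\mcl P_M\subset\mcl P_V$ for large $V$, and Theorems \ref{thm:upper}(b) and \ref{thm:lower} apply.

(b) Put $\bar h_T=\ell_TT^{-1/\beta_\alpha}$, $B_p\equiv110$ and
\[
D_q=80r_1\vee\sup_T\ell_T^{\beta_\alpha}\bar h_T^{\tilde\alpha/q}.
\]
Each $D_q$ is finite because $\ell_T=T^{o(1)}$. So $\tau_*=1$, and $\pi(z)\le z\sup_qz^{1/q}/D_q$. For large $T$,
\[
T\,\Pi(\bar h_T)\le\ell_T^{\beta_\alpha}\sup_q\bar h_T^{\tilde\alpha/q}/D_q\le1,
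\]
that is, $\rho_T\ge\bar h_T$. The lower bound follows from Theorem \ref{thm:lower}, with $B_{c,q}=cD_q^q$. For the last assertion, take $\ell_T=1\vee(\log T)^2$ and compare with \eqref{shk} at $h=T^{-1/\beta_\alpha}\log T$. \qed

\subsection{Proof of Proposition \ref{prop:cluster}}

In this subsection, constants may depend on the law of $N$. We use the Poincar\'e inequality for Poisson processes \cite{LP}. If $\Xi$ is a Poisson process with $\sigma$-finite intensity measure $\Lambda$ and $F(\Xi)$ is square integrable, then
\[
\Var F(\Xi)\le\int\E\bigl[\{F(\Xi+\delta_x)-F(\Xi)\}^2\bigr]\Lambda(dx).
\]
It extends to integrable $F\ge0$ by applying it to $F\wedge k$ and letting $k\to\infty$.

(a) Let $\Xi$ be the Poisson process of pairs $(t,\mcl C)$, whose centers $t$ have rate $\nu$. Let $F$ be the integral in [V]. Adding a pair $(t,\mcl C)$ increases $F$ by at most $\Delta_0+\Delta_1+\Delta_2$, where
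\begin{align*}
\Delta_0&=\sum_{x\in\mcl C_1,\,y\in\mcl C_2}1_{(0,T]}(x+t)1_W(y-x),\\
\Delta_1&=\sum_{x\in\mcl C_1}1_{(0,T]}(x+t)N_2(x+t+W),\\
\Delta_2&=\sum_{y\in\mcl C_2}1_{(-r_1,T+r_1)}(y+t)N_1(y+t-W).
\end{align*}
Here $\mcl C$ is independent of $N$. Since $\Delta_0\le Y(W)$ and $\int\Delta_0\,dt=TY(W)$, we have $\int\E\Delta_0^2\,dt\le TL|W|^{\tilde\alpha}$. Next,
\[
\E N_i(W)^2=\lambda_i^2|W|^2+\nu\int_\R\E|\mcl C_i\cap(W-t)|^2dt\le(\lambda_i^2+\nu\E S^2)|W|.
\]
Stationarity and the Cauchy--Schwarz inequality then give
\[
\int_\R\E[\Delta_1^2+\Delta_2^2]\,dt\lesssim(T+2r_1)\E[S^2]\,|W|.
\]
As $|W|\le|W|^{\tilde\alpha}$, condition [V] follows.

(b) Let $P_W=\pr(d_2-d_1\in W)$, where $d_1,d_2$ are independent with laws $F_1,F_2$. Since $Y(W)\le M_1M_2$, conditioning on the sizes gives $\E Y(W)^2\le\E[M_1^2M_2^2]P_W$. We may assume $\E[M_1M_2]>0$. Counting only pairs within a cluster in \eqref{campbell} gives
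\[
\nu\E[M_1M_2]P_W\le\lambda_1\lambda_2\int_Wg(u)du.
\]
So $P_W\lesssim|W|^{\tilde\alpha}$ by \eqref{mass}, and (a) applies.

(c) By the cluster representation \cite{HO}, $N$ is a Poisson cluster process. Its clusters are subcritical two-type Galton--Watson trees with Poisson offspring, so their total size $S$ has moments of all orders. Given the tree and its types, the delays along the edges are independent, with densities $\phi_{ij}/\int\phi_{ij}$.

The path from a point of type 1 to a point of type 2 contains an edge that joins different types. Condition also on all the other delays. The lag between the two points is then a constant plus or minus the delay of that edge. It therefore lies in $W$ with probability $\lesssim|W|^{\tilde\alpha}$. Hence
\[
\E Y(W)^2\le\E\bigl[S^2\,\E[Y(W)\mid\text{tree}]\bigr]\lesssim\E[S^4]\,|W|^{\tilde\alpha},
\]
and (a) applies. \qed

\end{document}
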